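# A short proof of the uniform Bessel expansions for differential equations having a coalescing turning point and double pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation $d^2w/dz^2=\{u^2f(\alpha,z)+g(z)\}w$ is considered for large positive $u$, when a simple zero of $f$ merges with a double pole as $\alpha\to0$. A short proof is given of Dunster's theorem, which represents three recessive solutions by Bessel functions and two analytic coefficient functions, and expands the latter uniformly in $z$ and $\alpha$. The proof rests on the fact that two of these solutions are, up to an explicit factor, adjacent branches of one function, just as the two Hankel functions are. One cancellation in their Frobenius series then gives both the connection formula and the analyticity of the coefficient functions, for integer and noninteger order alike. The connection coefficient, previously estimated as $1+\mathcal O(u^{-n})$, is shown to equal $1$.

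## 1. Introduction

This paper concerns the equation
$$\frac{d^2w}{dz^2}=\{u^2f(\alpha,z)+g(z)\}w\qquad(u>0,\ 0\le\alpha\le\alpha_0)\tag{1.1}$$
in a complex domain $D$, bounded or not, that contains the origin. Away from the origin, $f$ and $g$ are analytic in $z$ and continuous in $(\alpha,z)$, and
$$f=\frac{\alpha^2}{4z^2}+\mathcal O(z^{-1}),\qquad g=-\frac1{4z^2}+\mathcal O(z^{-1})\qquad(z\to0).\tag{1.2}$$
For $\alpha>0$ the only zero of $f$ is a simple one at $z_t>0$, and $z_t\to0$ as $\alpha\to0$. For $\alpha=0$ there is no zero, and $f$ has a simple pole with negative residue at $z_t=0$. We write $\mu=u\alpha$.

Define new variables $\xi,\zeta$ and new unknowns $W,y$ by
$$\xi=\int_{z_t}^zf^{1/2}(\alpha,v)\,dv=\int_{\alpha^2}^{\zeta}\frac{(\alpha^2-s)^{1/2}}{2s}\,ds,\qquad W=f^{1/4}w=(\zeta-\alpha^2)^{1/4}y.\tag{1.3}$$
Primes will always denote $d/d\xi$. The Liouville–Green (LG) form of (1.1) is
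$$W''=(u^2+\psi)W,\qquad\psi=\frac{4ff_{zz}-5f_z^2}{16f^3}+\frac gf,\tag{1.4}$$
and its Bessel form is
$$\theta^2y=\{\tfrac14u^2(\alpha^2-\zeta)+\zeta\tilde\psi(\alpha,\zeta)\}y,\qquad\theta=\zeta\frac d{d\zeta}.\tag{1.5}$$

As in [5], we work in the setting supplied by the second transformation [2, §2]. The map $z\mapsto\zeta$ takes $D$ conformally onto a domain $\Omega$, sending $0,z_t$ to $0,\alpha^2$, and $\tilde\psi$ is analytic in $\Omega$. The pairs $(\alpha,\zeta)$ with $\zeta\in\Omega$ form a relatively open set, on which $\tilde\psi$ is continuous. The ratio $w/y$ is a constant multiple of $(\zeta\,dz/d\zeta)^{1/2}$, so near the origin it is $z^{1/2}$ times an analytic function.

Boyd and Dunster [2] obtained uniform Bessel expansions for this problem. Their coefficients are nested integrals, and their error analysis needs auxiliary functions that majorize the Bessel functions. Dunster [5, Thm. 4.2] recently found expansions with easily computed coefficients, and has applied them to Legendre functions [5] and Whittaker functions [6]. Following [7] (see also [1]), he defines two exact coefficient functions by Wronskians, expands them by LG theory away from the critical points, and carries the result inwards.

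We keep that outline, but replace the part of the argument that deals with the pole and the turning point. In [5] this part has three stages.

1. Two connection coefficients $\gamma_{\pm\mu}$ are introduced. Continuity in $\mu$ is established, and LG error terms are compared at infinity to prove $\gamma_\mu=\gamma_{-\mu}=1+\mathcal O(u^{-n})$.
2. The coefficient functions are rewritten in terms of $J_{\pm\mu}/\sin(\mu\pi)$ to prove that they are analytic. Integer $\mu$ requires a passage to the limit.
3. A theorem on expansions in a circular annulus, adapted from [4, Thm. 3.1], is invoked. To make room for the annulus, $\alpha$ is taken small if necessary.

Here the first two stages are replaced by the exact identity (2.8) and the short calculation in Lemma 2.3. Neither involves large $u$ or any variation of $\mu$, and together they give $\gamma_{\pm\mu}=1$. The third stage is replaced by the maximum principle, with no restriction on $\alpha_0$. The one LG estimate needed is proved directly, so the error bounds of [3] are not used.

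The tools are classical. The Volterra argument is Olver's [9, Chaps. 6 and 10], and the factorization in Section 3 is of Darboux type. Forming determinants from two pairs of functions with the same monodromy goes back to Riemann [10], and a related matching of Stokes multipliers underlies Sibuya's turning point theory [11].

Section 2 constructs the LG solutions and proves the identity that links them. Section 3 treats the Hankel functions. In Section 4 these results are combined to give the main theorem, and Section 5 compares it with two known cases.

## 2. LG solutions and their connection formula

Cut the $\zeta$ plane along $(-\infty,\alpha^2]$, use principal branches, and take the root $(\alpha^2-\zeta)^{1/2}$ in (1.3) to be
$$\beta=-i(\zeta-\alpha^2)^{1/2}.$$
This is $\hat\beta$ in [5]. Then $\xi=\beta+i\alpha\arccos(\alpha\zeta^{-1/2})$, and
$$\theta=\frac\beta2\frac d{d\xi},\qquad\beta'=1-\frac{\alpha^2}{\beta^2},\qquad\xi=-i\zeta^{1/2}+\tfrac12\alpha\pi i+o(1)\quad(\zeta\to\infty).\tag{2.1}$$

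The map $\zeta\mapsto\xi$ is the familiar one for Bessel functions of large order [8, §10.20(ii)]. The points with $\xi\in[0,\frac12\alpha\pi i]$ form a closed curve, which bounds a compact set $\Delta_0\supset[0,\alpha^2]$. For $\alpha=0$ we have $\Delta_0=\{0\}$. The exterior of $\Delta_0$, cut along the negative axis, is mapped conformally onto the half-plane $\Im\xi<\frac12\alpha\pi$ slit along $[0,\frac12\alpha\pi i]$.

The upper and lower sides of the cut become the rays $\Im\xi=\frac12\alpha\pi$, $\pm\Re\xi>0$, which we call the *edges*. Their ends $\xi_{1,2}=\pm\infty+\frac12\alpha\pi i$ correspond to $\zeta=-\infty\pm i0$ and to singularities $z_{1,2}$ of (1.1). Upper signs always go with the index $1$.

**Definition 2.1.** A *progressive path* is a piecewise smooth path from $\xi_1$ to $\xi_2$ in the slit half-plane, edges included, that starts and finishes along the edges, has $\Re\xi$ nonincreasing, and corresponds to points of $\Omega$. Let $\Delta_\infty$ be any set of points $\zeta$ each of which has been assigned a progressive path through it. Then $Z$ denotes the $z$ set corresponding to $\Delta_0\cup\Delta_\infty$.

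The formal solution $R=\sum_{s\ge1}F_su^{-s}$ of the Riccati equation $R'+2uR+R^2=\psi$ has the coefficients
$$F_1=\tfrac12\psi,\qquad F_{s+1}=-\tfrac12F_s'-\tfrac12\sum_{j=1}^{s-1}F_jF_{s-j}\quad(s\ge1).\tag{2.2}$$
We now write out two standing conditions on which [5] relies; see Remark 4.3.

**(A)** $\Omega$ is simply connected, and contains $\Delta_0$ and the negative real axis.

**(B)** For each $s\ge1$ and $\epsilon>0$, the integrals
$$\int|F_s\,d\xi|,\qquad\int|d(1/\beta)|\tag{2.3}$$
are bounded along the parts $|\Re\xi|\ge\epsilon$ of the edges, and along the paths assigned to points of $\Delta_\infty$ with $|\xi|\ge\epsilon$. The bounds do not depend on $\alpha$ or on the point.

Let $N$ be the compact set consisting of $\Delta_0$ and the points outside it whose $\xi$ lies in the closed triangle with vertices $\pm\epsilon+\frac12\alpha\pi i$ and $-i\epsilon$. As $\epsilon\to0$ it shrinks to $\Delta_0$, uniformly in $\alpha$. By compactness we can therefore fix $\epsilon$ so that $N\subset\Omega$ for all $\alpha\in[0,\alpha_0]$.

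The two upper vertices give the same $\zeta$, so the two slanted sides form a closed curve $\Gamma$ in the $\zeta$ plane. This curve is the boundary of $N$. Prolonged along the edges, the slanted sides make a progressive path, on which the integrals (2.3) are uniformly bounded: on the edges by (B), and on $\Gamma$ by continuity and compactness. Outside $N$, $|\xi|$ has a positive lower bound. Hence the set
$$S=\Gamma\cup(\Delta_\infty\setminus N)$$
is covered by progressive paths on which the integrals (2.3) are uniformly bounded.

On these paths each $F_s$ is uniformly bounded and vanishes at both ends. Indeed, if this holds for smaller indices, then $\int|F_s'\,d\xi|$ is uniformly bounded by (2.2). So $F_s$ has limits at the ends, and they are zero because $F_s$ is integrable.

Put
$$\lambda_s=-\frac12\int_{\xi_1}^{\xi_2}F_s\,d\xi,\qquad E_s=\lambda_s+\int_{\xi_1}^{\xi}F_s\,d\xi,\tag{2.4}$$
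so that $E_s(\xi_{1,2})=\pm\lambda_s$. By (A) these integrals do not depend on the path. The part of the Riccati equation that is odd in $u$ integrates to
$$\sum_{s\ge1}E_{2s}u^{-2s}=-\tfrac12\ln\Big(1+\sum_{s\ge1}F_{2s-1}u^{-2s}\Big)+\text{constant}.$$
Evaluation at both ends shows that $\lambda_{2s}=0$ and that the constant vanishes. Thus $E_s$ and $\lambda_s$ are the coefficients of [5]. We write $\Lambda$ for the formal series $\sum_{s\ge0}\lambda_{2s+1}u^{-2s-1}$.

**Lemma 2.2.** *For every $u>0$, equation (1.4) has unique solutions $e^{\mp u\xi}m_{1,2}$ such that $m_j\to1$ as $\xi\to\xi_j$. As $u\to\infty$,*
$$m_{1,2}\sim\exp\Big\{\Lambda+\sum_{s\ge1}(\mp1)^s\frac{E_s}{u^s}\Big\},\tag{2.5}$$
*uniformly on $S$ and in $\alpha$. That is, stopping the exponent after the terms in $u^{-n}$ leaves an error $\mathcal O(u^{-n-1})$.*

*Proof.* The equation for $m=m_2$ is $m''+2um'=\psi m$. Along one of the above paths, define
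$$Kh(\xi)=\frac1{2u}\int_{\xi_2}^{\xi}\{1-e^{2u(v-\xi)}\}h(v)\,dv.$$
Since $\Re v\le\Re\xi$, the kernel has modulus at most $1/u$. Successive substitution shows that, for bounded continuous $h$, the equation $x=h+K(\psi x)$ has a unique bounded solution, and that
$$\sup|x|\le\exp\Big(u^{-1}\int|\psi\,d\xi|\Big)\sup|h|.\tag{2.6}$$
The choice $h=1$ gives $m$. By reduction of order, every solution of (1.4) independent of $e^{u\xi}m$ is unbounded along the edge at $\xi_2$. Hence $m$ is unique and does not depend on the path.

Now let $M=\exp\sum_{s=1}^n(E_s+\lambda_s)u^{-s}$. From (2.2),
$$M''+2uM'=(\psi+u^{-n}\rho)M,\qquad\rho=-2F_{n+1}+\sum_{\substack{j,k\le n\\ j+k>n}}F_jF_k\,u^{n-j-k}.$$
For $u\ge1$, both $M$ and $\int|\rho\,d\xi|$ are uniformly bounded. Since $M\to1$ and $M'\to0$ at $\xi_2$, direct integration gives $K(M''+2uM')=M-1$. Therefore
$$M-m=u^{-n}K(\rho M)+K\{\psi(M-m)\},$$
and (2.6) yields $M-m=\mathcal O(u^{-n-1})$. For $m_1$, replace $u,\xi_2,\lambda_s$ by $-u,\xi_1,-\lambda_s$, and recall that $\lambda_{2s}=0$. ∎

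The corresponding solutions of (1.5) are
$$y_j=P_jm_j,\qquad P_{1,2}=(\zeta-\alpha^2)^{-1/4}e^{\mp u\xi\mp\pi i/4}.\tag{2.7}$$
By (2.1),
$$y_{1,2}(xe^{\pm\pi i})\sim\mp i\,e^{\mp\mu\pi i/2}x^{-1/4}e^{-u\sqrt x}\qquad(x\to+\infty).$$
For any function $y$ that can be continued around the origin, set
$$y^*(\zeta)=-e^{\mu\pi i}y(\zeta e^{2\pi i}).$$
The coefficient in (1.5) is single-valued, so $y_1^*$ is again a solution. On the lower side of the negative axis it has the same asymptotic form as $y_2$. The uniqueness in Lemma 2.2 therefore gives the key identity
$$y_2=y_1^*.\tag{2.8}$$

This identity is used through the following lemma.

**Lemma 2.3.** *Let each of $y$ and $v$ be a solution of an equation of the form (1.5), or $\theta$ applied to such a solution. The two equations have the same $u$ and $\alpha$, but may have different functions $\tilde\psi$ analytic in $\Omega$. Then*
$$\zeta^{-\mu/2}(y+y^*)\qquad\text{and}\qquad yv^*-y^*v$$
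*are analytic in $\Omega$.*

*Proof.* The exponents of (1.5) at the origin are $\pm\mu/2$. By Frobenius's theorem [8, §2.7(i)], every solution has the local form
$$y=\zeta^{-\mu/2}h_y+\ell\,\zeta^{\mu/2}k_y,$$
where $h_y,k_y$ are analytic at $0$, and $\ell=\ln\zeta$ if $\mu$ is an integer, $\ell=1$ otherwise. This form is preserved by $\theta$.

The operation $*$ changes the sign of the first term. Hence
$$y+y^*=c\,\zeta^{\mu/2}k_y,$$
with $c=-2\pi i$ or $c=1-e^{2\mu\pi i}$, respectively. The same holds for $v$, and so
$$yv^*-y^*v=y(v+v^*)-v(y+y^*)=c\,(h_yk_v-h_vk_y),$$
the terms containing $\ell$ having cancelled.

Both functions are thus analytic at $0$. They can be continued along every path in $\Omega\setminus\{0\}$, and $\Omega$ is simply connected, so they are analytic in $\Omega$. ∎

## 3. LG expansions for Hankel functions

The functions $H_j=H^{(j)}_\mu(u\zeta^{1/2})$ solve (1.5) with $\tilde\psi=0$. We need the standard identities [8, Eqs. 10.11.5, 10.5.5, 10.4.4, 10.4.6]
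$$H_2=H_1^*,\qquad H_1\theta H_2-H_2\theta H_1=\frac2{\pi i},\tag{3.1}$$
$$H_1+H_2=2J_\mu(u\zeta^{1/2}),\qquad e^{\mu\pi i}H_1+e^{-\mu\pi i}H_2=2J_{-\mu}(u\zeta^{1/2}).\tag{3.2}$$

By (2.1), the equation for $H=H_j$ reads $H''+2\phi H'=u^2H$, where
$$\phi=\frac{\beta'}{2\beta}=\frac{\beta^2-\alpha^2}{2\beta^3}.$$
Thus $U=(\zeta-\alpha^2)^{1/4}H$ and $V=(\zeta-\alpha^2)^{1/4}H'/u$ satisfy $U'=\phi U+uV$ and $V'=uU-\phi V$. It follows that
$$U''=(u^2+\phi^2+\phi')U,\qquad V''=(u^2+\phi^2-\phi')V.\tag{3.3}$$

Both equations have the form (1.4). Write $e_s$ and $\tilde e_s$, respectively, for their coefficients $E_s$. Integrating (2.2) in the variable $\beta$ gives
$$e_1=\frac{3\beta^2-5\alpha^2}{24\beta^3},\qquad\tilde e_1=-\frac{9\beta^2-7\alpha^2}{24\beta^3},\tag{3.4}$$
$$e_{s+1}=\frac{\alpha^2-\beta^2}{2\beta^2}\frac{\partial e_s}{\partial\beta}+\frac12\int_\infty^\beta\frac{\alpha^2-p^2}{p^2}\sum_{j=1}^{s-1}\frac{\partial e_j}{\partial p}\frac{\partial e_{s-j}}{\partial p}\,dp\qquad(s\ge1),\tag{3.5}$$
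and the same recursion for $\tilde e_s$.

By induction these are polynomials in $1/\beta$ and $\alpha^2$ that vanish at $\beta=\infty$. They therefore have the normalization (2.4), with every $\lambda_s=0$. The bound on the second integral in (2.3) also bounds $1/\beta$ and the variations of $e_s$ and $\tilde e_s$. So Lemma 2.2 applies to both equations (3.3).

Define $\hat m_j$ and $\tilde m_j$ by
$$H_j=\sqrt{\frac2{\pi u}}\,P_j\hat m_j,\qquad\theta H_{1,2}=\mp\sqrt{\frac u{2\pi}}\,\beta P_{1,2}\tilde m_{1,2}.\tag{3.6}$$
For fixed order and $t\to\infty$ with $|\arg t|\le\pi/2$,
$$H_\mu^{(1,2)}(t)\sim\sqrt{\frac{2}{\pi t}}\,e^{\pm i(t-\mu\pi/2-\pi/4)},\qquad\frac{d}{dt}H_\mu^{(1,2)}(t)\sim\pm iH_\mu^{(1,2)}(t);$$
see [8, §10.17]. With (2.1), this shows that $\hat m_j\to1$ and $\tilde m_j\to1$ as $\xi\to\xi_j$. Lemma 2.2 now gives, uniformly on $S$ and in $\alpha$,
$$\hat m_{1,2}\sim\exp\sum_{s\ge1}(\mp1)^s\frac{e_s}{u^s},\qquad\tilde m_{1,2}\sim\exp\sum_{s\ge1}(\mp1)^s\frac{\tilde e_s}{u^s}.\tag{3.7}$$

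## 4. Main expansions

Define the coefficient functions by
$$A=\frac{\pi i}2(y_1\theta H_2-y_2\theta H_1),\qquad B=\frac{\pi iu}2(y_2H_1-y_1H_2).\tag{4.1}$$
We have $y_2=y_1^*$ and $H_2=H_1^*$, and $\theta$ commutes with $*$. By Lemma 2.3, $A$ and $B$ are analytic in $\Omega$, and $y_1+y_2$ is $\zeta^{\mu/2}$ times an analytic function. The Wronskian in (3.1) gives
$$y_j=AH_j+u^{-1}B\,\theta H_j\qquad(j=1,2).\tag{4.2}$$

By (3.2), the same formula represents $y_1+y_2$ when $H_j$ is replaced by $2J_\mu(u\zeta^{1/2})$. With $2J_{-\mu}(u\zeta^{1/2})$ it represents $e^{\mu\pi i}y_1+e^{-\mu\pi i}y_2$, which is therefore $\zeta^{-\mu/2}$ times an analytic function.

It remains to expand $A$ and $B$. Insert (2.7) and (3.6) into (4.1). Since $P_1P_2=1/(i\beta)$, we obtain
$$A=\sqrt{\frac{\pi u}2}\,\frac{m_2\tilde m_1+m_1\tilde m_2}2,\qquad B=\sqrt{2\pi u}\,\frac{m_2\hat m_1-m_1\hat m_2}{2\beta}.\tag{4.3}$$
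Set
$$\mathcal E_s=E_s+(-1)^se_s,\qquad q_0=1,\qquad q_s=\frac1s\sum_{j=1}^sj\,\mathcal E_j\,q_{s-j},\tag{4.4}$$
so that $\exp\sum\mathcal E_su^{-s}=\sum q_su^{-s}$ as formal series. Define $\tilde{\mathcal E}_s$ and $\tilde q_s$ in the same way from $\tilde e_s$. Then (2.5) and (3.7) give
$$m_2\hat m_1\sim e^\Lambda\sum_{s\ge0}q_su^{-s},\qquad m_1\hat m_2\sim e^\Lambda\sum_{s\ge0}q_s(-u)^{-s},$$
and likewise with $\tilde m_j,\tilde q_s$ in place of $\hat m_j,q_s$. Thus (4.3) selects the even terms for $A$ and the odd terms for $B$. Put
$$\mathrm A_s=\tilde q_{2s},\qquad\mathrm B_s=\frac{q_{2s+1}}\beta,\qquad\Lambda_n=\sum_{s=0}^{n-1}\frac{\lambda_{2s+1}}{u^{2s+1}}.\tag{4.5}$$
Because $1/\beta$ is bounded on $S$, we have for every $n\ge1$, uniformly on $S$ and in $\alpha$,
$$A=\sqrt{\frac{\pi u}2}\,e^{\Lambda_n}\Big\{\sum_{s=0}^{n-1}\frac{\mathrm A_s}{u^{2s}}+\mathcal O(u^{-2n})\Big\},\qquad B=\sqrt{\frac{2\pi}u}\,e^{\Lambda_n}\Big\{\sum_{s=0}^{n-1}\frac{\mathrm B_s}{u^{2s}}+\mathcal O(u^{-2n})\Big\}.\tag{4.6}$$

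To pass from $\Gamma$ to $N$, fix $\alpha$ and let $G(u,\zeta)$ be either expression in braces, with coefficients $G_s$. For each $u$ it is a constant multiple of $A$ or $B$, and so is analytic on $N$.

As $u\to\infty$, $G$ converges uniformly on $\Gamma$ to $G_0$. By the maximum principle, applied to $G(u_1,\cdot)-G(u_2,\cdot)$, it converges uniformly on $N$. The limit extends $G_0$ to a function continuous on $N$ and analytic inside. The same argument applied to $u^2(G-G_0)$ extends $G_1$, and so on up to $G_{n-1}$. A final use of the maximum principle gives
$$\max_N\Big|G-\sum_{s<n}G_su^{-2s}\Big|=\max_\Gamma\Big|G-\sum_{s<n}G_su^{-2s}\Big|.$$
Hence (4.6) holds on $N$ with the same error constant as on $\Gamma$, and that constant is independent of $\alpha$.

The extended coefficients are the analytic continuations of (4.5). Indeed, each point of $N\setminus\Delta_0$ lies on the curve $\Gamma$ belonging to some value in $(0,\epsilon]$, so (4.6) also holds there with the coefficients (4.5), and asymptotic coefficients are unique.

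Since $S\cup N$ contains $\Delta_0\cup\Delta_\infty$, returning to $w$ by (1.3) completes the proof of the following theorem.

**Theorem 4.1.** *Assume the setting of Section 1 and conditions (A) and (B), and let $Z$ be as in Definition 2.1. For $u>0$ and $0\le\alpha\le\alpha_0$, equation (1.1) has solutions $w^{(0)},w^{(1)},w^{(2)}$ such that*
$$w^{(0)}=\mathcal O\big(z^{(\mu+1)/2}\big)\quad(z\to0),\qquad w^{(1,2)}\sim f^{-1/4}e^{\mp u\xi\mp\pi i/4}\quad(z\to z_{1,2}).$$
*They satisfy*
$$w^{(0)}=w^{(1)}+w^{(2)},\tag{4.7}$$
*and $e^{\mu\pi i}w^{(1)}+e^{-\mu\pi i}w^{(2)}$ is $z^{(1-\mu)/2}$ times a function analytic at $0$. With $\mathcal C^{(0)}=2J_\mu$ and $\mathcal C^{(1,2)}=H_\mu^{(1,2)}$,*
$$w^{(j)}=\Big(\frac{\zeta-\alpha^2}{f}\Big)^{1/4}\Big\{\mathcal C^{(j)}(u\zeta^{1/2})\,A+\frac\zeta u\,\frac{\partial\mathcal C^{(j)}(u\zeta^{1/2})}{\partial\zeta}\,B\Big\}\qquad(j=0,1,2).$$
*The functions $A$ and $B$ are analytic throughout $D$. As $u\to\infty$ they have the expansions (4.6) for every $n$, uniformly for $z\in Z$ and $\alpha\in[0,\alpha_0]$. The coefficients are given by (4.4) and (4.5), and continue analytically to the pole and the turning point.*

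**Remark 4.2.** In [5], $w^{(1)}$ and $w^{(2)}$ are taken to be linearly independent. This holds for all large $u$, since by (2.5) $m_1$ stays close to $1$ all the way to $\xi_2$. The constants $\gamma_{\pm\mu}$ are then defined by requiring
$$w^{(1)}+\gamma_\mu w^{(2)}\qquad\text{and}\qquad e^{\mu\pi i}w^{(1)}+\gamma_{-\mu}e^{-\mu\pi i}w^{(2)}$$
to be Frobenius solutions for the exponents $(1\pm\mu)/2$. Theorem 4.1 is thus [5, Thm. 4.2], with the estimate $\gamma_\mu=\gamma_{-\mu}=1+\mathcal O(u^{-n})$ sharpened to $\gamma_\mu=\gamma_{-\mu}=1$.

**Remark 4.3.** Condition (B) says that the integrals in the error bounds of [5, §§2–3] are uniformly bounded away from the turning point, which is how uniformity is obtained there. The second integral in (2.3) is covered by these because $1/\beta=-7e_1-5\tilde e_1$. That all paths share their ends is the usual convention for reference points at infinity [9, Chap. 6, §11].

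Condition (A) is used in the proof of [5, Thm. 2.3], where the analytic factors of the Frobenius solutions are taken to be single-valued and equal on the two sides of the negative axis. It cannot be omitted. For example, take $\alpha=0$, $f=-1/(4z)$ and $g=-1/(4z^2)+1/\{z(z+1)\}$, so that $\tilde\psi$ has a pole at $\zeta=-1$. Integration in the half-plane $\Im\xi<0$ then gives $\mathrm B_0=-(2\operatorname{artanh}\xi+\pi i)/\xi$, which is unbounded at $z=0$.

## 5. Legendre and Whittaker functions

The associated Legendre equation, with variable $t$ and solution $L$, takes the form (1.1) when $z=1-t$, $u=\nu+\frac12$ and $w=(1-t^2)^{1/2}L$ [5, §5]. The negative $\zeta$ axis corresponds to $1<t<\infty$, where the solution recessive at infinity is $\boldsymbol Q_\nu^\mu$. By (2.8), for $0<t<1$,
$$w^{(1,2)}=\mp\kappa\,e^{\mp\mu\pi i/2}(1-t^2)^{1/2}\boldsymbol Q_\nu^\mu(t\mp i0),$$
with the same constant $\kappa$ for both signs. So (4.7) states that
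$$e^{\mu\pi i/2}\boldsymbol Q_\nu^\mu(t+i0)-e^{-\mu\pi i/2}\boldsymbol Q_\nu^\mu(t-i0)$$
is a multiple of the Ferrers function $\mathsf P_\nu^{-\mu}(t)$, in agreement with [8, §14.23].

In [5] the value $\gamma_\mu=1$ was deduced for this example from that classical formula, and in [6, §2] it was deduced from a corresponding formula for Whittaker functions. By Theorem 4.1 it holds in general, including for equations with no known connection formula.
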